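\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}\newcommand{\g}{\gamma}
\newcommand{\fh}{\mathcal H}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of property $F\otimes H$]{A Short Proof of Property $F\otimes H$ for Semisimple Groups and Cocompact Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group has property $F\otimes H$ if its first cohomology vanishes with coefficients in every tensor product of a finite dimensional representation and a unitary one. Fisher and Hitchman proved that for semisimple Lie groups and their cocompact lattices this is equivalent to Kazhdan's property $(T)$.

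We give a short proof of their theorem. The main step takes place in the Lie algebra $\fg=\fk\oplus\fp$, and it replaces Raghunathan's positivity theorem by an elementary argument. If the finite dimensional factor is irreducible and not unitary, a non-zero cohomology class forces some element of $\fk$ to rotate a single plane in $\fp$. Only real and complex hyperbolic factors allow this.
\end{abstract}
\maketitle

\section{Introduction and Statements of Results}
\label{section:intro}

By a theorem of Delorme and Guichardet, property $(T)$ amounts to the vanishing of first cohomology with unitary coefficients. Fisher and Hitchman \cite{FH} introduced the following stronger condition.

\begin{defn}
A topological group $D$ has \emph{property $F\otimes H$} if the continuous cohomology group $H^1(D,\pi_1\otimes\pi_2)$ is zero whenever
\begin{enumerate}
\item $\pi_1$ is a continuous representation of $D$ on a finite dimensional real or complex vector space $F$, and
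\item $\pi_2$ is a continuous unitary representation of $D$ on a real or complex Hilbert space $\fh$.
\end{enumerate}
\end{defn}

\noindent Vanishing of $H^1(D,\pi)$ means that every continuous affine action with linear part $\pi$ has a fixed point, and we use both formulations. All semisimple Lie groups below are connected and have finite center. Our purpose is to give a simpler proof of the main result of \cite{FH}.

\begin{thm}[Fisher--Hitchman]
\label{theorem:main}
For a semisimple Lie group, and for any cocompact lattice in one, properties $F\otimes H$ and $(T)$ are equivalent.
\end{thm}

\noindent{\bf On Theorem \ref{theorem:main}:}
\begin{enumerate}
\item The group need not be algebraic and may have compact factors. The lattice may be reducible and may have torsion, and $\fh$ need not be separable.

\item We use the following standard facts about property $(T)$, for which see \cite[Chapter 1, \S2.12, \S3.5]{BHV}. A $\sigma$-compact locally compact group has $(T)$ if and only if $H^1$ vanishes for all its unitary representations. Property $(T)$ passes to quotients, to finite covers, and in both directions between a group and a lattice. A discrete group with $(T)$ has finite abelianization. The Lie algebra of a semisimple group with $(T)$ has no ideal isomorphic to $\mathfrak{so}(1,n)$, $n\geq2$, or $\mathfrak{su}(1,n)$, $n\geq1$.

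\item For connected groups we need, in addition, only textbook Lie theory \cite{Knapp} and the spectral theorem. For lattices we also use superrigidity, as does \cite{FH}. There it is needed in a strong form, which itself rests on cohomology vanishing theorems. Here the basic form, Theorem \ref{theorem:superrigidity}, is enough.
\end{enumerate}

The proof in \cite{FH} begins with a lattice. It passes to the de Rham cohomology of an infinite dimensional flat bundle, derives a Bochner formula by comparing two connections, and solves $du=\eta$ by H\"ormander's method and elliptic regularity. Positivity of the curvature term is quoted from Raghunathan \cite{Raghunathan}. The connected group $G$ is treated last, by means of Borel's irreducible lattices in $G\times G$.

We begin with $G$ and obtain lattices by inducing. This removes the bundles and the auxiliary lattices. The Bochner formula becomes the expansion of a square, and the cohomological equation is solved by inverting a Casimir operator. The main simplification concerns the curvature term, a non-negative Hermitian form on $F\otimes\fp^*$. If this form has a null vector, then it has a decomposable one, $f\otimes\ell$. The equations satisfied by $f\otimes\ell$ produce an element of $\fk$ acting on $\fp$ with rank two, and linear algebra then shows that $\fg$ has a factor of real rank one. Only $\mathfrak{sp}(1,n)$ and $\mathfrak f_4^{-20}$ need to be inspected.

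Several ingredients are classical, and we reprove them because the proofs are short. Proposition \ref{prop:bochner} is a form of the inequality of Matsushima and Murakami \cite{MM}; see also \cite[Chapter II]{BW}, and \cite[\S3]{KKP} for the curvature term as a sum of squares. Lemma \ref{lemma:casimir} is the computation behind the lemmas of Whitehead, Wigner and Kuga. Self-adjointness of the Casimir operator is due to Segal \cite{Segal}. Lemma \ref{lemma:induction} is a case of Shapiro's lemma \cite{Blanc}, as noted in \cite{FH}. The conclusion of \S\ref{subsection:positivity} is Raghunathan's, and the use of highest weights and Casimir operators for such questions goes back to \cite{Raghunathan,BW}. We have not seen the short route through a decomposable null vector elsewhere. Related work on unitary cohomology is discussed in \S\ref{section:comparison}.

\section{Reductions to cohomology of connected groups}
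\label{section:reductions}

For a semisimple Lie group $G$, fix a maximal compact subgroup $K$ and the corresponding Cartan decomposition $\fg=\fk\oplus\fp$. This section deduces Theorem \ref{theorem:main} from the next statement, which is proved in \S\ref{section:vanishing}.

\begin{thm}
\label{theorem:vanishing}
Let $G$ be a semisimple Lie group such that $\fg$ has no ideal isomorphic to $\mathfrak{so}(1,n)$, $n\geq2$, or $\mathfrak{su}(1,n)$, $n\geq1$. Let $\pi_1$ be an irreducible representation of $G$ on a finite dimensional complex space $F$ on which $\fp$ acts non-trivially. Then $H^1(G,\pi_1\otimes\pi_2)=0$ for every unitary representation $\pi_2$ of $G$ on a complex Hilbert space $\fh$.
\end{thm}

\subsection{First reductions}
\label{subsection:first}

Complexifying whichever of $F$ and $\fh$ is real replaces $F\otimes\fh$ by one or two copies of itself. So we take both spaces to be complex from now on. We also use two remarks about fixed points.
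\begin{enumerate}
\item[(a)] If $F_0\subset F$ is invariant and $H^1$ vanishes for $F_0\otimes\fh$ and for $(F/F_0)\otimes\fh$, then it vanishes for $F\otimes\fh$. Indeed, the preimage of a fixed point in the quotient is an invariant translate of $F_0\otimes\fh$.
\item[(b)] If a subgroup of finite index fixes a point in an affine action, then the whole group fixes the barycenter of the orbit of that point.
\end{enumerate}

\subsection{Reductions via superrigidity}

The following theorem is due to Margulis in real rank at least two (\cite{Margulis}, \cite[Theorem 5.1.2]{Zimmer}) and to Corlette in rank one \cite{Corlette}. Zariski topologies are taken over $\R$.

\begin{thm}
\label{theorem:superrigidity}
Let $G$ be a semisimple Lie group with property $(T)$, trivial center and no compact factors, and let $\G<G$ be an irreducible lattice. Let $S$ be a connected non-compact simple Lie group with trivial center. Then every homomorphism $\G\to S$ with Zariski dense image extends to a continuous homomorphism $G\to S$.
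\end{thm}

\begin{lem}
\label{lemma:extend}
Let $\G$ be a cocompact lattice in a semisimple Lie group $G$ with property $(T)$. Let $\pi_1:\G\to GL(F)$ be irreducible on every subgroup of finite index. After replacing $\G$ by such a subgroup, and then $G$ and $\G$ by their preimages in a finite cover of $G$, we have $\pi_1\cong\sigma|_\G\otimes u$, where $\sigma$ is a finite dimensional representation of $G$ and $u$ is a unitary representation of $\G$.
\end{lem}

\begin{proof}
Let $L$ be the identity component, as a Lie group, of the Zariski closure of $\pi_1(\G)$. Let $N<G$ be the compact subgroup generated by the center and the compact factors. Passing to finite index, we may assume that $\pi_1(\G)$ is a Zariski dense subgroup of $L$. We may also assume that the image of $\G$ in $G/N$ is a product of irreducible lattices $\G_j<G_j$, where $G/N=\prod G_j$ \cite[Theorem II.6.7]{Margulis}.

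As $L$ acts irreducibly, it is reductive and its center consists of scalars. As $\G$ has finite abelianization, $\det=1$ on $L$. So $L$ is semisimple with finite center.

Let $S$ be a non-compact simple factor of $\operatorname{Ad}L$, and let $\rho:\G\to S$ be the induced map. The image of a normal subgroup of $\G$ has normal Zariski closure, so it is trivial or Zariski dense. Hence $\rho$ kills the finite group $\G\cap N$, and it kills all but one of the commuting groups $\G_j$. By Theorem \ref{theorem:superrigidity}, $\rho$ extends to $G$.

Let $q:L\to\prod S$ be the projection onto the product of all these factors. We have shown that $q\circ\pi_1$ extends to a homomorphism $G\to\prod S$. The group $C=\ker q$ is compact. It commutes with the product $L'$ of the non-compact simple factors of $L$, and $L=L'C$. Since $q|_{L'}$ is a finite covering, the extension lifts to $\sigma:G\to L'$ once $G$ is replaced by a connected finite cover. Then $u(\g)=\sigma(\g)^{-1}\pi_1(\g)$ is a homomorphism $\G\to C$. Finally, the irreducible $L'\times C$-module $F$ is the tensor product of a representation of $L'$ and a unitary representation of $C$.
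\end{proof}

\subsection{Induced actions}

\begin{lem}
\label{lemma:induction}
Let $\G$ be a cocompact lattice in a semisimple Lie group $G$ with property $F\otimes H$. If $\pi_1$ is a finite dimensional representation of $G$ and $\pi_2$ is a unitary representation of $\G$, then $H^1(\G,\pi_1|_\G\otimes\pi_2)=0$.
\end{lem}

\begin{proof}
Let $\alpha$ be an affine action of $\G$ with this linear part. Consider the affine space of locally square integrable maps $\varphi:G\to F\otimes\fh$ with $\varphi(\g x)=\alpha(\g)\varphi(x)$. It is non-empty, since we may set $\varphi=0$ on a bounded fundamental domain. The group $G$ acts on it continuously by right translation.

Send a difference $\varphi-\varphi'$ to the map $\psi(x)=(\pi_1(x)^{-1}\otimes1)(\varphi-\varphi')(x)$. Then $\psi(\g x)=(1\otimes\pi_2(\g))\psi(x)$, and $g\in G$ acts by $\psi\mapsto(\pi_1(g)\otimes1)\psi(\,\cdot\,g)$. So the linear part of the action is $\pi_1\otimes\operatorname{Ind}_\G^G\pi_2$, and there is a fixed point $\varphi$. This map is almost everywhere constant, and $\alpha(\G)$ fixes its value.
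\end{proof}

\subsection{Proof that Theorem \ref{theorem:vanishing} implies Theorem \ref{theorem:main}}

\begin{proof}
Taking $\pi_1$ trivial shows that $F\otimes H$ implies $(T)$.

Let $G$ be semisimple with $(T)$. By (a) we may assume $\pi_1$ irreducible. If $\fp$ acts trivially on $F$, then $\pi_1(G)=\pi_1(K)$ is compact, so $\pi_1\otimes\pi_2$ is unitary and $H^1$ vanishes by $(T)$. Otherwise Theorem \ref{theorem:vanishing} applies. Thus $G$ has $F\otimes H$.

Now let $\G<G$ be a cocompact lattice with $(T)$. Then $G$ and its finite covers have $(T)$, and so have $F\otimes H$. We argue by induction on $\dim F$, for all cocompact lattices in $G$ at once. By (a) and (b) we may assume that $\pi_1$ is irreducible on every subgroup of finite index. It suffices to find a fixed point after the replacements in Lemma \ref{lemma:extend}. Then $\pi_1\otimes\pi_2=\sigma|_\G\otimes(u\otimes\pi_2)$, and Lemma \ref{lemma:induction} provides one.
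\end{proof}

\section{The vanishing theorem for connected groups}
\label{section:vanishing}

Throughout this section $G$, $\pi_1$ and $\pi_2$ are as in Theorem \ref{theorem:vanishing}, and $\pi=\pi_1\otimes\pi_2$. Let $B$ be the Killing form. Choose a basis $(X_j)$ of $\fp$ orthonormal for $B$ and a basis $(Z_r)$ of $\fk$ orthonormal for $-B$. The Casimir element is $\Omega=\sum X_j^2-\sum Z_r^2$. By Weyl's unitary trick, $F$ has an inner product for which $\fp$ acts by Hermitian and $\fk$ by skew-Hermitian operators.

Let $V=F\otimes\fh$. Its space of smooth vectors is $V^\infty=F\otimes\fh^\infty$. An element $X\in\fg$ acts on $V^\infty$ as $X^F+X^\fh$, where the superscript indicates the factor acted on. Put
\[
X^-=X^F-X^\fh,\qquad \triangle=\Omega^F-\Omega^\fh .
\]
For $X\in\fp$, the operator $X^-$ is the formal adjoint of $X$.

A \emph{normalized cocycle} is a linear map $\eta:\fg\to V^\infty$ such that
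\[
\eta(\fk)=0,\qquad \eta([X,Y])=X\eta(Y)-Y\eta(X).
\]
We write $\eta_j=\eta(X_j)$, $\|\eta\|^2=\sum\|\eta_j\|^2$ and $\delta\eta=\sum X_j^-\eta_j$. Everything rests on one estimate.

\begin{thm}
\label{theorem:estimate}
There is a constant $c>0$, depending only on $G$ and $\pi_1$, such that $\|\delta\eta\|^2\geq c\|\eta\|^2$ for every normalized cocycle $\eta$.
\end{thm}

In \S\ref{subsection:sufficient} we deduce Theorem \ref{theorem:vanishing} from this estimate. In \S\ref{subsection:bochner} we reduce the estimate to the positivity of a form in finitely many variables, which we prove in \S\ref{subsection:positivity}.

\subsection{From the estimate to vanishing}
\label{subsection:sufficient}

\begin{lem}
\label{lemma:casimir}
If $\eta$ is a normalized cocycle, then $\triangle\eta(Y)=Y\delta\eta$ for all $Y\in\fg$. In particular, $\sum\la\triangle\eta_j,\eta_j\ra=\|\delta\eta\|^2$.
\end{lem}

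\begin{proof}
Write $\Omega=\sum_t\epsilon_tE_t^2$, where $E_t$ runs through the $X_j$ and $Z_r$, and $\epsilon_t=\pm1$. Then $\delta\eta=\sum\epsilon_tE_t^-\eta(E_t)$ and $\triangle=\sum\epsilon_tE_t^-E_t$. We have $[Y,X^-]=[Y,X]^-$, and the tensor $\sum\epsilon_tE_t\otimes E_t$ is invariant. Therefore
\[
Y\delta\eta=\sum_t\epsilon_tE_t^-\bigl(Y\eta(E_t)-\eta([Y,E_t])\bigr)
=\sum_t\epsilon_tE_t^-E_t\,\eta(Y)=\triangle\eta(Y).
\]
The second assertion follows from $\la X_j\delta\eta,\eta_j\ra=\la\delta\eta,X_j^-\eta_j\ra$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{theorem:estimate} implies Theorem \ref{theorem:vanishing}]
Let $\alpha$ be a continuous affine action with linear part $\pi$. Choose a left $K$-invariant function $\phi\in C_c^\infty(G)$ of integral one, and put $v_0=\int\phi(h)\,\alpha(h)0\,dh$. Then
\[
\alpha(g)v_0=\int\phi(g^{-1}h)\,\alpha(h)0\,dh ,
\]
so the cocycle $b(g)=\alpha(g)v_0-v_0$ is smooth and vanishes on $K$. Let $\eta$ be its derivative at the identity. Viewing $Y\in\fg$ as a left invariant vector field, we have
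\begin{equation}
\label{equation:derivative}
(Yb)(g)=\pi(g)\eta(Y).
\end{equation}
It follows that $\eta(Y)\in V^\infty$, and differentiating again shows that $\eta$ is a normalized cocycle.

The operator $\Omega^\fh$ on $\fh^\infty$ is symmetric and commutes with $G$. It is essentially self-adjoint. Indeed, the orthogonal complement of $(\Omega^\fh\pm i)\fh^\infty$ is closed and $G$-invariant, so its smooth vectors are dense in it. Any such vector $v$ satisfies $\la(\Omega^\fh\pm i)v,v\ra=0$, and taking imaginary parts gives $v=0$.

By Schur's lemma $\Omega^F$ is a real scalar. So $\triangle$ is essentially self-adjoint, and its bounded Borel functions commute with $\pi(G)$. They therefore preserve $V^\infty$ and commute with $\fg$. Let $P$ be the spectral projection of $\triangle$ for $[-c/2,c/2]$. Let $R$ be the function of $\triangle$ given by $1/t$ outside this interval and by $0$ on it, so that $R\triangle=1-P$.

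Now $P\eta$ is a normalized cocycle. Theorem \ref{theorem:estimate} and Lemma \ref{lemma:casimir} give
\[
c\|P\eta\|^2\leq\sum_j\la\triangle P\eta_j,P\eta_j\ra\leq\frac c2\|P\eta\|^2 ,
\]
so $P\eta=0$. With $v=R\delta\eta$, we get $\eta(Y)=R\triangle\eta(Y)=Yv$ for all $Y\in\fg$. By \eqref{equation:derivative} and connectedness, $b(g)=\pi(g)v-v$. Hence $\alpha$ fixes $v_0-v$.
\end{proof}

\subsection{The Bochner inequality}
\label{subsection:bochner}

Put $s_j=X_j^F$. For a linear map $\theta$ from $\fp$ to $F$ or to $V$, write $\theta_j=\theta(X_j)$ and define
\[
Q(\theta)=\frac12\sum_{j,k}\|s_j\theta_k-s_k\theta_j\|^2+\Bigl\|\sum_js_j\theta_j\Bigr\|^2 .
\]

\begin{prop}
\label{prop:bochner}
Every normalized cocycle satisfies $\|\delta\eta\|^2\geq Q(\eta)$.
\end{prop}

\begin{proof}
The operators $a_j=X_j^\fh$ are skew-symmetric and commute with the Hermitian operators $s_k$. Put $x=\sum s_j\eta_j$ and $y=\sum a_j\eta_j$, so that $\delta\eta=x-y$. Since $[\fp,\fp]\subset\fk$, the cocycle identity gives $s_j\eta_k-s_k\eta_j=-(a_j\eta_k-a_k\eta_j)$. Hence
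\[
E:=\sum_{j,k}\|s_j\eta_k-s_k\eta_j\|^2
=-2\sum_{j,k}\la s_j\eta_k,a_j\eta_k\ra+2\sum_{j,k}\la s_j\eta_k,a_k\eta_j\ra .
\]
The first sum on the right is purely imaginary, and the second equals $-\la y,x\ra$. So $E=-2\operatorname{Re}\la y,x\ra$, and $\|\delta\eta\|^2=\|x\|^2+\|y\|^2+E\geq Q(\eta)$.
\end{proof}

\subsection{Positivity of the curvature term}
\label{subsection:positivity}

Let $\fp^*$ denote the space of real linear maps $\fp\to\C$. We regard $Q$ as a non-negative Hermitian form on $F\otimes\fp^*=\operatorname{Hom}_\R(\fp,F)$, with norm $\|\theta\|^2=\sum\|\theta_j\|^2$.

\begin{lem}
\label{lemma:decomposable}
If $Q$ is not positive definite, then $Q(f\otimes\ell)=0$ for some non-zero $f\in F$ and $\ell\in\fp^*$.
\end{lem}

\begin{proof}
Let $A=\sum s_j^2$, a Hermitian operator on $F$ commuting with $K$. Expanding the squares gives
\[
Q(\theta)=\sum_j\la A\theta_j,\theta_j\ra+\sum_{j,k}\la[X_j,X_k]\theta_k,\theta_j\ra .
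\]
Since $[X_j,X_k]=-\sum_rB([Z_r,X_j],X_k)Z_r$, and $\fk$ acts on $\fp^*$ by $(Z\ell)(X)=-\ell([Z,X])$, this says that $Q(\theta)=\la T\theta,\theta\ra$ with
\[
T=A\otimes1+\sum_rZ_r\otimes Z_r .
\]

Split $F$ and $\fp^*$ orthogonally into irreducible $K$-modules, with $A$ scalar on each summand of $F$. Then $T$ preserves each product $F'\otimes\fp'$ of two summands, and on one such product its least eigenvalue is $0$. The Casimir element $\Omega_\fk=-\sum Z_r^2$ is scalar on $F'$ and on $\fp'$. So on $F'\otimes\fp'$ we have
\[
T=\text{constant}-\tfrac12\,\Omega_\fk ,
\]
where $\Omega_\fk$ now acts through the tensor product representation.

Let $f\in F'$ and $\ell\in\fp'$ be highest weight vectors, and let $\nu$ be the weight of $f\otimes\ell$. On a constituent of $F'\otimes\fp'$ with highest weight $\tau$, the eigenvalue of $\Omega_\fk$ is $(\tau,\tau+2\rho)$, where $2\rho$ is the sum of the positive roots of $\fk$. Since $\nu-\tau$ is a sum of positive roots,
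\[
(\nu,\nu+2\rho)-(\tau,\tau+2\rho)=(\nu-\tau,\nu+\tau+2\rho)\geq0 .
\]
Thus $f\otimes\ell$ is an eigenvector for the least eigenvalue of $T$ on $F'\otimes\fp'$.
\end{proof}

\begin{lem}
\label{lemma:rotation}
If $Q(f\otimes\ell)=0$ with $f$ and $\ell$ non-zero, then some $\xi\in\fk$ acts on $\fp$ with rank two.
\end{lem}

\begin{proof}
The vanishing of the squares in $Q$ says that
\[
\ell(Y)Xf=\ell(X)Yf\quad(X,Y\in\fp),\qquad\sum_j\ell(X_j)X_jf=0 .
\]
By the first equation, there is $f'\in F$ with $Xf=\ell(X)f'$ for all $X\in\fp$. The vectors killed by $\fp$ form a proper $\fg$-submodule of $F$, which must be zero, so $f'\neq0$. The second equation now gives $\sum\ell(X_j)^2=0$. Hence the real and imaginary parts $\ell_1,\ell_2$ of $\ell$ are orthogonal and of equal length, and so are linearly independent.

Define $\xi\in\fk$ by $\la Zf,f\ra=iB(\xi,Z)$ for $Z\in\fk$. For $X,Y\in\fp$,
\begin{align*}
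iB([\xi,X],Y)&=\la[X,Y]f,f\ra=\la Yf,Xf\ra-\la Xf,Yf\ra\\
&=2i\|f'\|^2\bigl(\ell_1(X)\ell_2(Y)-\ell_2(X)\ell_1(Y)\bigr).
\end{align*}
This alternating form has rank two.
\end{proof}

\begin{lem}
\label{lemma:ranktwo}
No element of $\fk$ acts on $\fp$ with rank two.
\end{lem}

\begin{proof}
Suppose $\xi$ does. It has even rank on the part of $\fp$ in each simple ideal, so we may assume that $\fg$ is simple and non-compact. Then $\fk$ is an irreducible subalgebra of $\mathfrak{so}(\fp)$. After scaling $\xi$, there is a plane $\Pi\subset\fp$ with an orthonormal basis $e_1,e_2$ such that $\xi e_1=e_2$, $\xi e_2=-e_1$ and $\xi\,\Pi^\perp=0$.

Call a skew operator \emph{even} if it preserves $\Pi$ and $\Pi^\perp$, and \emph{odd} if it maps each into the other. The odd part of $Z$ is $-[\xi,[\xi,Z]]$. So $\fk$ is the sum of its even part $\fk_0$ and its odd part $\fk_1$. Let $W\subset\Pi^\perp$ be the span of $\fk_1\Pi$. We have $\fk_0W\subset W$ because $[\fk_0,\fk_1]\subset\fk_1$, and we have $\fk_1W\subset\Pi$. So $\Pi\oplus W$ is $\fk$-invariant, and $W=\Pi^\perp$ by irreducibility.

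For odd $Z$ we have $Ze_2=[Z,\xi]e_1$, so in fact $W=\fk_1e_1$. Together with $\xi e_1=e_2$, this gives $\fk e_1=e_1^\perp$. If $X\in\fp$ commutes with $e_1$, then $B([Z,e_1],X)=B(Z,[e_1,X])=0$ for all $Z\in\fk$, and so $X\in\R e_1$. Thus $\fg$ has real rank one.

By the hypothesis of Theorem \ref{theorem:vanishing}, $\fg$ is therefore $\mathfrak{sp}(1,n)$ with $n\geq2$, or $\mathfrak f_4^{-20}$. Let $t_0,t_1,\dots$ denote the standard coordinates of $\xi$ in a Cartan subalgebra of $\fk$ containing it.
\begin{itemize}
\item For $\mathfrak{sp}(1,n)$, the algebra $\fk=\mathfrak{sp}(1)\oplus\mathfrak{sp}(n)$ acts on $\fp_\C=\C^2\otimes\C^{2n}$. The eigenvalues of $\xi$ are $i(\pm t_0\pm t_j)$ for $1\leq j\leq n$. If $t_0\neq0$, at least $2n\geq4$ of them are non-zero. If $t_0=0$, some $t_j\neq0$ contributes four non-zero ones.
\item For $\mathfrak f_4^{-20}$, the algebra $\fk=\mathfrak{so}(9)$ acts by the spin representation. The eigenvalues are $\frac i2(\pm t_0\pm t_1\pm t_2\pm t_3)$. Changing the sign of a non-zero $t_j$ changes each of these sixteen numbers, so at least eight are non-zero.
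\end{itemize}
In both cases the rank exceeds two, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:estimate}]
By the last three lemmas, $Q$ is positive definite on the finite dimensional space $F\otimes\fp^*$. So $Q(\theta)\geq c\|\theta\|^2$ there for some $c>0$. Expanding in an orthonormal basis of $\fh$ gives the same inequality for maps $\theta:\fp\to V$. Now apply Proposition \ref{prop:bochner}.
\end{proof}

\section{Comparison with the approach via irreducible representations}
\label{section:comparison}

Normalized cocycles are the $1$-cocycles of the relative Lie algebra complex. For irreducible $\pi_2$, Theorem \ref{theorem:vanishing} is contained in the vanishing theorems for that complex \cite{BW,Zuckerman,VZ}. In the language of \cite{VZ}, Lemma \ref{lemma:ranktwo} is the known fact that $\dim(\mathfrak u\cap\fp_\C)\neq1$ for the nilradical $\mathfrak u$ of any parabolic subalgebra defined by an element of $\fk$.

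Fisher and Hitchman \cite[\S5]{FH} explain that passing from irreducible to general $\pi_2$ requires uniform estimates. For trivial $\pi_1$, and in higher degrees as well, Bader and Sauer \cite{BS} make this passage using ultrapowers and finiteness properties of lattices; see also \cite{BGGS}. The proof above never decomposes $\pi_2$ into irreducibles and uses no classification of unitary representations. It needs the spectral decomposition of the single operator $\triangle$, together with a constant $c$ that does not depend on $\pi_2$.

\end{document}
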